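\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{sp}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[On the stability of a generic automorphism]{On the stability of a
  generic automorphism, with and without perturbation}
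\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give short proofs of the theorems of Ben Yaacov and Berenstein on
  generic automorphisms of metric structures.
  The theory $APr_A$ of probability algebras with a generic automorphism is
  $\aleph_0$-stable up to perturbation, by one formula applied to a Rokhlin
  tower.
  It is not superstable, because the decimal digits of an angle of rotation
  can record a whole sequence of parameters.
  For Hilbert spaces, $\aleph_0$-stability and the existence of prime models
  up to perturbation follow directly from the spectral theorem.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Chatzidakis and Pillay \cite{CP}, adding a generic
automorphism to a superstable first order theory, when this can be done,
produces a supersimple theory.
Ben Yaacov and Berenstein \cite{BB} tested this statement in continuous logic
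on two examples: the theory $IHS_A$ of Hilbert spaces with a generic
automorphism, and the theory $APr_A$ of probability algebras with a generic
automorphism.
They found that it fails, since $APr_A$ is stable but not superstable.
They also showed that both theories become $\aleph_0$-stable once small
perturbations of the automorphism are allowed, and that $IHS_A$ then has prime
models over all sets.
Our purpose is to prove all these results more simply.

We refer to \cite{BBHU,BU} for continuous logic and to \cite{Ben08} for
perturbations.
A theory is \emph{$\lambda$-stable} if its spaces of $n$-types over sets of
size at most $\lambda$ have metric density character at most $\lambda$, and
\emph{superstable} if this holds for all sufficiently large $\lambda$.
An \emph{$r$-perturbation} from $(M,\sigma)$ to $(N,\rho)$ is an isomorphism
$f\colon M \to N$ of the underlying structures such that
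$d(f\sigma f^{-1},\rho) \leq r$.
Here $d(g,h) = \sup_x d(gx,hx)$ for probability algebras, and
$d(g,h) = \|g-h\|$ for Hilbert spaces.
As in \cite{BB}, we establish \emph{$\aleph_0$-stability up to perturbation}
in the following form.
\begin{itemize}
\item[$(*)$]
  Every separable model $M$ has a separable elementary extension $M^*$ such
  that, for each $r > 0$, each type over $M$ is realised in some
  $N \succeq M$ which admits an $r$-perturbation to $M^*$ fixing $M$
  pointwise.
\end{itemize}
The types realised in a countable dense subset of $M^*$ then approximate all
types over $M$, up to a small perturbation and a small change of realisation.
Throughout, the language contains $\tau^{-1}$ as well as the automorphism
$\tau$.
This is harmless, as $\tau^{-1}$ is definable.

Section~\ref{sec:Hilbert} treats $IHS_A$.
The proofs in \cite{BB} rest on the Weyl--von Neumann--Berg Theorem, which is
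also basic to the extension to normal operators by Berenstein, Cuervo Ovalle
and Goldbring \cite{BCG}.
We only cut the circle into short arcs and compare dimensions, a classical
device in the study of approximate unitary equivalence (see Gellar and Page
\cite{GP}).
The candidate prime model and the reduction to real parameters are those of
\cite{BB}.

In Section~\ref{sec:Probability} we prove $(*)$ for $APr_A$.
The original proof constructs auxiliary ``partitioned'' extensions, which carry
exact cycles of every length, and compares each of them with a product having a
periodic factor.
We use a Rokhlin tower of the base model instead.
Then any two extensions of the automorphism can be compared directly, and the
trivial extension serves as $M^*$.
Conjugating along a tower is the idea of Halmos's Conjugacy Lemma \cite{Hal}.
Its relative form is familiar in ergodic theory as the density of coboundaries;
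see \cite{GW} for tower arguments on spaces of extensions.
Giraud \cite{Gir} proves a related approximate conjugacy theorem for
hyperfinite actions, over finitely many parameters.

Section~\ref{sec:NotSuperstable} contains the main simplification, which
concerns non superstability.
The argument of \cite{BB} describes types over fixed events as continuous maps
on a Stone space, bounds their distances by an integral, and obtains a tree of
partial types from a metric Cantor--Bendixson analysis.
We keep two of its ingredients, independent fixed events and a rotating half
circle, but let the angle depend on the events, as in the skew products of
Anzai \cite{Anz}.
The required types can then be written down, and the triangle inequality
separates them.

The three sections are independent of one another.

\section{Hilbert spaces with a unitary operator}
\label{sec:Hilbert}

Hilbert spaces are complex, and arcs of $S^1$ have positive length.
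Let $u$ be a unitary operator on $K$, with spectrum $\Sp(u)$.
For a Borel set $I \subseteq S^1$, let $K(I)$ be the range of the corresponding
spectral projection.
If $I$ is an arc, the spectral theorem gives:
\begin{enumerate}
\item[(a)]
  The space $K(I)$ is invariant under $u^{\pm1}$, and on it $\|u - z\|$ is at
  most the length of $I$, for any $z \in I$.
\item[(b)]
  If $I$ meets an open subset $\Omega$ of $S^1$ with
  $\Omega \subseteq \Sp(u)$, then $K(I)$ is infinite dimensional.
  Indeed, $I \cap \Omega$ contains infinitely many disjoint open arcs, each
  with a non-zero spectral projection.
\end{enumerate}
We always equip $L_2(\Omega)$, taken in Lebesgue measure, with the operator $m$
of multiplication by $z$.

The theory $IHS_A$ is the model companion of the theory of Hilbert spaces with
a unitary operator.
Its description is due to Ben Yaacov, Usvyatsov and Zadka \cite{BUZ}.
We include a proof, to show that nothing beyond (a) and (b) is involved.

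\begin{fct}
  \label{fct:IHSA}
  The models of $IHS_A$ are the pairs $(H,\tau)$ with $\tau$ unitary and
  $\Sp(\tau) = S^1$.
  This theory eliminates quantifiers.
\end{fct}
\begin{proof}
  Pairs with $\tau$ unitary form a universal class, in which orthogonal sums
  provide amalgamation.
  Having full spectrum is elementary (every $z \in S^1$ is an approximate
  eigenvalue), and can be achieved by adding $L_2(S^1)$.
  So it suffices to see that a pair $(H,\tau)$ with full spectrum is
  existentially closed in any extension $(H',\tau')$.

  Let $a$ and $b$ be finite tuples in $H$ and $H'$ respectively.
  Partition $S^1$ into finitely many short arcs $I_j$, and choose
  $z_j \in I_j$.
  By (b), the span of the components of $a,b$ in $H'(I_j)$ embeds isometrically
  in $H(I_j)$ over the components of $a$.
  These embeddings send $b$ to a tuple $c$ in $H$.
  The tuples $ab$ and $ac$ have the same quantifier-free type for the operator
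  which acts as $z_j$ on each $H'(I_j)$.
  By (a), this operator tends to $\tau'$ in norm as the arcs get shorter.
\end{proof}

Both perturbation results come from one observation.

\begin{lem}
  \label{lem:Arcs}
  Let $u$ and $v$ be unitary operators on $K$ and $L$, with $K$ separable.
  Assume that $K = K(\Omega)$ for some open subset $\Omega$ of $S^1$ with
  $\Omega \subseteq \Sp(v)$.
  Then for every $r > 0$ there is a unitary $v'$ on $L$ such that
  $\|v-v'\| \leq r$ and $(K,u)$ embeds in $(L,v')$.
\end{lem}
\begin{proof}
  Partition $S^1$ into finitely many arcs $I_j$ of length at most $r/2$, and
  choose $z_j \in I_j$.
  If $K(I_j) \neq 0$ then $I_j$ meets $\Omega$, so $L(I_j)$ is infinite
  dimensional by (b).
  We may therefore identify each $K(I_j)$ with a closed subspace of $L(I_j)$.
  Let $v'$ act as $u$ on $K(I_j)$ and as $z_j$ on $L(I_j) \ominus K(I_j)$.
  By (a), both $v$ and $v'$ are within $r/2$ of $z_j$ on $L(I_j)$.
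\end{proof}

\begin{thm}
  The theory $IHS_A$ satisfies $(*)$, so it is $\aleph_0$-stable up to
  perturbation.
\end{thm}
\begin{proof}
  For a separable model $M$, let $M^* = M \oplus (L_2(S^1),m)$.
  A type over $M$ is realised in some $M \oplus (K,u)$ with $K$ separable.
  By Lemma~\ref{lem:Arcs} with $\Omega = S^1$, this embeds over $M$ in
  $N = M \oplus (L_2(S^1),v')$, where $\|m - v'\| \leq r$.
  All these structures are models and the embeddings are elementary, by
  Fact~\ref{fct:IHSA}.
  So $N$ realises the type, and the identity is an $r$-perturbation from $N$ to
  $M^*$.
\end{proof}

To allow imaginary parameters in the prime model theorem, we need the usual
passage from real canonical bases to weak elimination of imaginaries.

\begin{lem}
  \label{lem:WEI}
  For every imaginary $e$ there is a real tuple $c \subseteq \acl^{eq}(e)$ with
  $e \in \dcl^{eq}(c)$.
\end{lem}
\begin{proof}
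  By quantifier elimination, the type of a countable tuple $a$ over a model $M$
  amounts to $\tp(a)$ together with the orthogonal projection of $a$ on $M$.
  Counting types, we see that $IHS_A$ is stable.
  Choose such a tuple $a$ with $e \in \dcl^{eq}(a)$.
  By stability \cite[Section~8]{BU}, $\tp(a/\acl^{eq}(e))$ extends to a type
  $p$ over the monster model which is invariant over $\acl^{eq}(e)$.
  Let $c$ be the projection specified by $p$, so that an automorphism fixes $c$
  if and only if it fixes $p$.
  Automorphisms fixing $\acl^{eq}(e)$ fix $p$, and those fixing $p$ fix $e$.
  This gives both assertions.
\end{proof}

\begin{prp}
  Over every set $A$ of real or imaginary elements, $IHS_A$ has a prime model
  up to perturbation.
  That is, there is a model $M$ containing $A$ such that, for any model
  $(H,\tau)$ containing $A$ and any $r > 0$, $M$ embeds elementarily over $A$
  in some $(H,\tau')$ with $\|\tau-\tau'\| \leq r$.
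\end{prp}
\begin{proof}
  The real elements of $\acl^{eq}(A)$ form a substructure $(H_0,\tau_0)$, which
  lies in every model containing $A$.
  Since $A \subseteq \dcl^{eq}(H_0)$ by Lemma~\ref{lem:WEI}, we may replace $A$
  with $H_0$.
  Let $\Omega = S^1 \smallsetminus \Sp(\tau_0)$ and
  $M = (H_0,\tau_0) \oplus (L_2(\Omega),m)$.
  This has full spectrum, so it is a model.

  Any model containing $H_0$ has the form $(H_0,\tau_0) \oplus (L,v)$, with
  $\Omega \subseteq \Sp(v)$.
  By Lemma~\ref{lem:Arcs}, $M$ embeds over $H_0$ in
  $(H_0,\tau_0) \oplus (L,v')$, where $\|v-v'\| \leq r$.
  The latter then has full spectrum too, so the embedding is elementary.
\end{proof}

\section{Probability algebras with an aperiodic automorphism}
\label{sec:Probability}

A \emph{probability algebra} is the algebra of events of a probability space
modulo null sets, with the distance $d(a,b) = \mu(a \sd b)$.
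We write $\sL$ for the algebra of $[0,1]$ with Lebesgue measure, and
$\sA \otimes \sB$ for the algebra of a product space, which contains both
factors.
The theory $APr_A$ was described by Berenstein and Henson.

\begin{fct}[\cite{BH}, {\cite[Section~18]{BBHU}}]
  \label{fct:APrA}
  The models of $APr_A$ are the atomless probability algebras with an
  automorphism $\tau$ which has Rokhlin towers: for all $n \geq 1$ and
  $\varepsilon > 0$ there is an event $a$ such that
  $a,\tau a,\ldots,\tau^{n-1}a$ are disjoint and $n\mu(a) > 1-\varepsilon$.
  This theory is complete and eliminates quantifiers.
\end{fct}

Towers persist in extensions, and they rule out atoms.
Hence any probability algebra with an automorphism which extends a model of
$APr_A$ is an elementary extension of it.

We also use a classical fact about algebras without an automorphism, due to
Maharam and Rokhlin (see \cite[\S333]{Fre}).
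It is used in \cite{BB} as well, and we recall its short proof.

\begin{fct}
  \label{fct:Product}
  If $\sA \subseteq \sB$ are separable probability algebras, then
  $\sB \otimes \sL \cong \sA \otimes \sL$ over $\sA$.
\end{fct}
\begin{proof}
  The algebra $\sB \otimes \sL$ is generated by one real random variable $Y$,
  for instance $\sum_i 3^{-i}\one_{b_i}$ for a dense sequence $(b_i)$.
  Let $F(t) = \bP[Y \leq t \mid \sA]$ be a regular conditional distribution
  function.
  The coordinate of $\sL$ is a Borel function of $Y$, and its conditional law
  over $\sA$ is uniform.
  So the conditional law of $Y$ has no atoms, and $F$ is almost surely
  continuous.
  Therefore $V = F(Y)$ is uniform conditionally on $\sA$, and
  $Y = \inf\{t\colon F(t) \geq V\}$ almost surely.
  Thus $V$ generates a copy of $\sL$ independent of $\sA$, and together they
  generate $\sB \otimes \sL$.
\end{proof}

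\begin{lem}
  \label{lem:Tower}
  Let $(\sA,\tau) \vDash APr_A$, let $\sB \supseteq \sA$ be a probability
  algebra, and let $\sigma,\rho \in \Aut(\sB)$ both extend $\tau$.
  Then for every $n \geq 1$ there is $f \in \Aut(\sB)$, fixing $\sA$ pointwise,
  such that $d(f\sigma f^{-1},\rho) \leq 2/n$.
\end{lem}
\begin{proof}
  Take a tower $a_k = \tau^k a$, $k < n$, in $\sA$, whose complement $a_n$ has
  measure at most $1/n$.
  The automorphism $f_k = \rho^k\sigma^{-k}$ fixes $\sA$ pointwise, so it
  permutes the events below $a_k$.
  Since $a_0,\ldots,a_n$ form a partition,
  \begin{gather*}
    f(x) = \bigvee_{k \leq n} \bigl( f_k(x) \wedge a_k \bigr)
  \end{gather*}
  defines an automorphism of $\sB$ which fixes $\sA$ pointwise.
  For $0 < k < n$ we have $f_k\sigma = \rho f_{k-1}$ and
  $a_k = \rho a_{k-1}$, whence
  \begin{gather*}
    f\sigma(x) \wedge a_k
    = \rho\bigl( f_{k-1}(x) \wedge a_{k-1} \bigr)
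    = \rho\bigl( f(x) \wedge a_{k-1} \bigr)
    = \rho f(x) \wedge a_k.
  \end{gather*}
  So for every $x$, the events $f\sigma(x)$ and $\rho f(x)$ agree outside
  $a_0 \vee a_n$, which has measure at most $2/n$.
\end{proof}

\begin{thm}
  \label{thm:Pert}
  The theory $APr_A$ satisfies $(*)$, so it is $\aleph_0$-stable up to
  perturbation.
\end{thm}
\begin{proof}
  For a separable model $M = (\sA,\tau)$, let
  $M^* = (\sA \otimes \sL,\tau \otimes \id)$.
  A type over $M$ is realised in a separable extension $(\sB,\sigma)$, and
  hence in $N = (\sB \otimes \sL,\sigma \otimes \id)$.
  By Fact~\ref{fct:Product}, we may assume that $N$ and $M^*$ have the same
  underlying algebra.
  Both automorphisms extend $\tau$, so Lemma~\ref{lem:Tower} gives arbitrarily
  small perturbations from $N$ to $M^*$ fixing $M$.
\end{proof}

\section{Non superstability in the absence of perturbations}
\label{sec:NotSuperstable}

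We first show that a single event can record any sequence of fixed events of
measure $\frac12$, up to a small error which is uniform along the sequence.
It then remains to count sequences.

\subsection{Coding by a rotation}

\begin{lem}
  \label{lem:Code}
  Let $\sA$ be a probability algebra and let $(a_n)_{n \in \bN}$ be events of
  measure $\frac12$ in $\sA$.
  Then $(\sA,\id)$ extends to a model of $APr_A$ containing an event $b$ such
  that
  \begin{gather*}
    d\bigl( b \sd \tau^{10^n} b,\, a_n \bigr) = \tfrac{1}{18}
    \qquad \text{for all } n \in \bN.
  \end{gather*}
\end{lem}
\begin{proof}
  Let $\sA$ be the algebra of $(X,\mu)$, and let
  $\alpha = \frac12 \sum_{n \geq 0} 10^{-n}\one_{a_n}$.
  In other words, the successive decimal digits of $\alpha(x)$ are $5$ or $0$,
  according as $x$ lies in $a_0,a_1,\ldots$ or not.
  The map $(x,t) \mapsto (x,t+\alpha(x))$ induces an automorphism $\tau$ of the
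  probability algebra of $X \times \bR/\bZ$, which is the identity on $\sA$.
  Let $b = X \times [0,\frac12)$.

  Modulo $1$ we have
  \begin{gather*}
    10^n\alpha \equiv \tfrac12 \one_{a_n} + \delta_n,
    \qquad \text{where }
    \delta_n = \tfrac12 \sum_{j \geq 1} 10^{-j}\one_{a_{n+j}}
    \in \bigl[0,\tfrac{1}{18}\bigr].
  \end{gather*}
  The fibre of $b \sd a_n$ over $x$ is the half circle $[0,\frac12)$ turned by
  $\frac12\one_{a_n}(x)$.
  The fibre of $\tau^{10^n}b$ is obtained by turning it further by
  $\delta_n(x)$, so the two differ by a set of measure $2\delta_n(x)$.
  Therefore
  \begin{gather*}
    d\bigl( b \sd \tau^{10^n} b,\, a_n \bigr)
    = d\bigl( \tau^{10^n} b,\, b \sd a_n \bigr)
    = \int 2\delta_n \, d\mu
    = \tfrac{1}{18}.
  \end{gather*}
  Finally, the product of this structure with any model of $APr_A$ is a model
  of $APr_A$.
\end{proof}

\subsection{Counting types}

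\begin{prp}
  \label{prp:Spectrum}
  Let $\lambda$ be an infinite cardinal.
  Then $APr_A$ is $\lambda$-stable precisely when
  $\lambda^{\aleph_0} = \lambda$.
\end{prp}
\begin{proof}
  Let $\sA$ be generated by a family $A = \{a_i\}_{i<\lambda}$ of independent
  events of measure $\frac12$, and embed $(\sA,\id)$ in a monster model.
  For $\theta \in \lambda^{\bN}$, apply Lemma~\ref{lem:Code} to the sequence
  $(a_{\theta(n)})_n$, and let $p_\theta$ be the type over $A$ of the resulting
  event.
  By quantifier elimination, $p_\theta$ is a type over $A$ in the sense of the
  monster model.

  Suppose that $\theta(n) \neq \eta(n)$, and let $b \vDash p_\theta$,
  $c \vDash p_\eta$ and $k = 10^n$.
  Then
  \begin{gather*}
    \tfrac12 = d(a_{\theta(n)},a_{\eta(n)})
    \leq \tfrac{2}{18} + d\bigl( b \sd \tau^k b,\, c \sd \tau^k c \bigr)
    \leq \tfrac19 + 2d(b,c).
  \end{gather*}
  We have found $\lambda^{\aleph_0}$ types over $A$ at mutual distances at
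  least $\frac{7}{36}$.
  So $\lambda$-stability forces $\lambda^{\aleph_0} = \lambda$.

  Conversely, any set of at most $\lambda$ parameters generates a substructure
  $\sB$ of density character at most $\lambda$, so
  $|L_1(\sB)| \leq \lambda^{\aleph_0}$.
  By quantifier elimination, the type of a finite tuple $b$ over $\sB$ is
  determined by the countably many conditional probabilities
  $\bP[w \mid \sB] \in L_1(\sB)$, where $w$ is a Boolean combination of the
  events $\tau^k b_i$, $k \in \bZ$.
  There are thus at most $\lambda^{\aleph_0}$ such types.
\end{proof}

\begin{thm}
  The theory $APr_A$ is stable, but neither superstable nor supersimple.
\end{thm}
\begin{proof}
  Stability is given by Proposition~\ref{prp:Spectrum} with
  $\lambda = 2^{\aleph_0}$.
  There are arbitrarily large $\lambda$ of countable cofinality, and these
  satisfy $\lambda^{\aleph_0} > \lambda$ by K\"onig's Theorem.
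  So $APr_A$ is not superstable.
  It is then not supersimple either, since a stable supersimple theory is
  superstable \cite{Ben05}.
\end{proof}

The proof also shows why this is compatible with Theorem~\ref{thm:Pert}.
The $n$th parameter is read using $\tau^{10^n}$, and an $r$-perturbation
controls this power only to within $10^n r$.

\end{document}
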